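# Distribution testing under full interaction: instance-optimal private rates and the power of the blackboard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the $\ell_1$ separation radius of locally private identity testing for every null distribution, every privacy level and every standard form of interaction. Shared randomness can help, but interaction beyond it never does, even if users may speak many times. Under communication constraints the answer is different. To test uniformity on $d$ symbols at constant distance with $\Theta(\sqrt d)$ users, protocols in which each user speaks once need $\log d-O(1)$ bits per user. We prove that with full interaction $\frac12\log d+\Theta(\sqrt{\log d})$ bits are necessary and sufficient.

## 1. Introduction

### 1.1 Model

Each of $n$ users holds an independent sample $X_i$ from an unknown distribution $p$ on $[d]$, $d\ge2$. Given $q$ with $q_1\ge\dots\ge q_d$, we must distinguish $p=q$ from $\|p-q\|_1\ge\varepsilon$, with both error probabilities at most $1/3$. Put $\tau_m=\sum_{x>m}q_x$. All implicit constants are universal, and $\log=\log_2$.

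A *fully interactive* protocol has a public random seed and finitely many rounds. In each round, the seed and the earlier messages determine a speaker $i$. She publishes a random message whose law depends on these and on $X_i$. The test is a function of the seed and the transcript $T$.

A protocol is *sequential* if the users speak once each, in order. It is *public-coin* if, in addition, they ignore earlier messages. It is *private-coin* if there is also no seed.

We study two constraints.

* **Local privacy ($\alpha$-LDP).** For every seed, changing one user's input changes the probability of any set of transcripts by a factor of at most $e^\alpha$. The value $\alpha=\infty$ means no constraint. Let $\rho^{\rm priv}\ge\rho^{\rm pub}\ge\rho^{\rm seq}\ge\rho^{\rm full}$ be the infima of the testable $\varepsilon$ in the four classes.
* **Communication (the blackboard model).** Messages are bits, and in every execution each user writes at most $\ell$ bits in total.

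### 1.2 Previous results

Without constraints, the dependence of the radius on $q$ was found by Valiant and Valiant [VV]; see also [CC]. For $\alpha\le1$, Berrett and Butucea [BB] proved
$$\rho^{\rm priv}\lesssim\min_m\Big(\frac{m^{3/4}}{\sqrt{n\alpha^2}}+\tau_m\Big),\qquad \rho^{\rm seq}\lesssim\min_m\Big(\frac{m^{1/2}}{\sqrt{n\alpha^2}}+\tau_m\Big).\tag{1}$$
Their lower bounds match (1) up to logarithms for several families of $q$, but are at most of order $\max_m mq_m/\sqrt{\log 2m}$. Other instance-dependent upper bounds follow from a reduction in [ACT2].

For uniform $q$ and $\alpha\le1$, the optimal number of users is $\Theta(d^{3/2}/(\alpha\varepsilon)^2)$ with private coins and $\Theta(d/(\alpha\varepsilon)^2)$ with public coins [ACFT, ACT1]. Sequential protocols do no better than the latter [AJM, BB, ACLST]. Canonne and Lyu [CL] treat noninteractive uniformity testing for large $\alpha$.

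With $1\le\ell\le\log d$ bits per user, uniformity testing takes
$$n\asymp d/(2^{\ell/2}\varepsilon^2)\tag{2}$$
users, for both public-coin [ACT1, ACT2] and sequential protocols [ACLST].

Full interaction can be exponentially more powerful than sequential interaction [JMR]. Lower bounds for it are known for estimation and for simple or convex hypotheses [BGMNW, DR, JMNR]. To my knowledge, the fully interactive complexity of uniformity testing was unknown under both constraints above. The argument of [AJM] covers only protocols whose per-message privacy costs sum to $O(\alpha)$ for each user, and [DGKR] constrains total communication instead.

### 1.3 New results

For $\alpha\in(0,\infty]$, put $\kappa=e^{-\alpha}$ and $N=n(1-\kappa)^2$. Define
$$F^{\rm priv}_m=\Big(\sum_{x=2}^m q_x^{2/3}\Big)^{3/4}+\kappa^{1/2}m^{3/4},$$
$$F^{\rm pub}_m=\Big(\sum_{x=2}^m q_x^{2/3}\Big)^{3/4}+\kappa^{1/4}\Big(\sum_{x=2}^m q_x^{1/3}\Big)^{3/4}+\kappa^{1/2}m^{1/2},$$
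$$\mathcal R(F)=\min\Big\{1,\ \frac1N+\min_{1\le m\le d}\Big(\frac{F_m}{\sqrt N}+\tau_m\Big)\Big\}.$$

**Theorem 1.** For all $n,d,q$ and $\alpha\in(0,\infty]$,
$$\rho^{\rm full}\asymp\rho^{\rm seq}\asymp\rho^{\rm pub}\asymp\mathcal R(F^{\rm pub}),\qquad \rho^{\rm priv}\asymp\mathcal R(F^{\rm priv}).$$

At $\alpha=\infty$ this is the Valiant–Valiant rate. For $\alpha\le1$ it shows that both bounds in (1), capped at 1, are sharp for every $q$. The second bound needs only public coins, and full interaction cannot improve it.

The gain over earlier lower bounds can be polynomial in the sample size. Take Zipf's law $q_x\propto1/x$, with $\alpha=1$, a small fixed $\varepsilon$ and $d\to\infty$. The lower bounds of [BB] on the radius are $O(1/\log d)$, so they give no bound on $n$. Theorem 1 gives $n=d^{1-\Theta(\varepsilon)}$, or $d^{3/2-\Theta(\varepsilon)}$ with private coins.

**Theorem 2.** There is a universal $C$ with the following property. Let $\varepsilon\le1/3$ and $n\ge C\sqrt d/\varepsilon^2$. Let $\ell^*$ be the least number of bits per user with which a fully interactive protocol tests uniformity.

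(a) If $n\le d$, then
$$\log\frac d{n\varepsilon^4}+\frac15\sqrt{\log\frac dn}-C\ \le\ \ell^*\ \le\ \log\frac d{n\varepsilon^4}+C\sqrt{\log\frac d{n\varepsilon}}.$$

(b) If $n\ge d$, then $\ell^*$ is within $C$ of $\max\{1,\log\frac{d^2}{n^2\varepsilon^4}\}$.

The condition $n\gtrsim\sqrt d/\varepsilon^2$ is necessary even without constraints [P]. By (2), the expression in (b) is the sequential answer in both ranges. So full interaction helps precisely when $n\ll d$. For fixed $\varepsilon$ and $d/n\to\infty$, it lowers the cost from $2\log(d/n)+O(1)$ bits to
$$\log(d/n)+\Theta\big(\sqrt{\log(d/n)}\big).$$
With $\frac12\log d+O(\sqrt{\log d})$ bits each, $O(\sqrt d)$ users suffice, whereas sequential protocols need $d^{3/4-o(1)}$.

Section 2 gives the inequality behind the interactive lower bounds. Sections 3 and 4 prove Theorem 1, and Sections 5 and 6 prove Theorem 2.

## 2. A leave-one-out inequality

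We write the proofs for finite message sets. For general ones, use densities with respect to the average of the $d$ possible laws of each message. Our priors against interactive protocols do not depend on the protocol, so we may condition on the seed.

Let $\Pi\mu$ be the law of $T$ when the inputs have law $\mu$. Let $D$ be the Kullback–Leibler divergence, in nats. By Pinsker's inequality, a successful test requires $D(\Pi\mu\|\Pi q^{\otimes n})\ge2/9$ for every mixture $\mu$ of alternatives.

On inputs $x_1,\dots,x_n$, a partial transcript $v$ has probability $\prod_i f_i(v,x_i)$, where $f_i$ is the product of the probabilities of user $i$'s messages. Write $f_i(v,p)=\sum_xp_xf_i(v,x)$. Privacy gives $f_i(t,x)\ge\kappa f_i(t,x')$ for every possible transcript $t$ and all $x,x'$.

The next lemma is related to Han's inequality and to the direct-sum arguments of [BGMNW]. What matters here is that $\mu$ need not be a product law.

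**Lemma 3.** Let $\mu$ be any law on $[d]^n$, and let $\nu=\bigotimes_i\nu_i$. Obtain $\mu^{(i)}$ from $\mu$ by replacing $X_i$ with an independent draw from $\nu_i$. For every fully interactive protocol,
$$D(\Pi\mu\|\Pi\nu)\le\sum_{i=1}^nD(\Pi\mu\|\Pi\mu^{(i)}).$$

*Proof.* Assume the right side is finite. Then every $v$ with $\Pi\mu(v)>0$ has $f_i(v,\nu_i)>0$ for all $i$, so the conditional laws below are defined.

Suppose user $i$ speaks after $v$. Under both $\nu$ and $\mu^{(i)}$, the law of $X_i$ given $v$ is proportional to $\nu_i(x)f_i(v,x)$. Hence the next message has the same conditional law under both. The chain rule gives
$$D(\Pi\mu\|\Pi\nu)=\sum_i\ \sum_{v:\ i\text{ speaks}}\Pi\mu(v)\,D\big(\Pi\mu(\cdot|v)\,\|\,\Pi\mu^{(i)}(\cdot|v)\big).$$
Extending the inner sum to all $v$ can only increase it, and turns it into $D(\Pi\mu\|\Pi\mu^{(i)})$. ∎

We use paired perturbations, as in [P, VV]. Let $r_k=q_{2k}$, omitting pairs with $r_k=0$. Given $0\le b_k\le r_k/2$, set
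$$p_z=q+\sum_kb_kz_k(e_{2k}-e_{2k-1}),\qquad z_k\in[-1,1].\tag{3}$$
Take $z$ to be a uniform sign vector and $\mu=\mathbb E_z\,p_z^{\otimes n}$. Let $z^k$ be $z$ with its $k$th sign flipped, and let $U_k$ be uniform on $\{2k-1,2k\}$.

For $j\ne i$, let $W=W_{ijkz}$ be the channel from $X_j$ to $T$ when $X_i\sim U_k$ and the remaining users draw from $p_z$, all independently. Put
$$\eta_{ik}=\sum_{j\ne i}\mathbb E_z\,\chi^2(Wp_z\|Wp_{z^k}).$$
As in the sequential arguments of [DGKR, AJM, ACLST], we bound the ability to test by the ability to learn individual signs.

**Lemma 4.** Every fully interactive $\alpha$-LDP protocol, $\alpha\in(0,\infty]$, satisfies
$$D(\Pi\mu\|\Pi q^{\otimes n})\le(1-\kappa)^2\min\Big\{2\sum_{i,k}\frac{b_k^2\eta_{ik}}{r_k},\ \ \frac4\kappa\Big(\sum_kb_k^2\Big)\sum_{i,k}\eta_{ik}\Big\}.$$
The second bound is omitted when $\kappa=0$.

*Proof.* By Lemma 3, the divergence is at most $\sum_i\chi^2(\Pi\mu\|\Pi\mu^{(i)})$. Fix $i$ and work under $\mu^{(i)}$. Put
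$$R(x)=\frac{f_i(T,x)}{f_i(T,q)},\qquad S_k=\frac{R(2k-1)+R(2k)}2,\qquad \bar z_k=\frac{\mathbb E_z\,z_k\prod_{j\ne i}f_j(T,p_z)}{\mathbb E_z\prod_{j\ne i}f_j(T,p_z)}.$$
Then
$$\frac{\Pi\mu(T)}{\Pi\mu^{(i)}(T)}=1+\sum_kb_k\bar z_k\big(R(2k)-R(2k-1)\big).$$
Privacy gives $|R(2k)-R(2k-1)|\le2(1-\kappa)S_k$. Therefore
$$\chi^2(\Pi\mu\|\Pi\mu^{(i)})\le4(1-\kappa)^2\,\mathbb E\Big(\sum_kb_k|\bar z_k|S_k\Big)^2.$$
We have $\sum_kr_kS_k\le1/2$ and $S_k\le1/\kappa$. By Cauchy–Schwarz, both claimed bounds follow once we show $\mathbb E[\bar z_k^2S_k]\le\eta_{ik}$.

Weighting by $S_k$ changes the law of $X_i$ to $U_k$. Let $P_z$ be the law of $T$ given $z$ in this new experiment. The posterior mean of $z_k$ is still $\bar z_k$. Revealing the other signs can only increase its second moment, so
$$\mathbb E[\bar z_k^2S_k]\le\mathbb E_z\sum_t\frac{(P_z(t)-P_{z^k}(t))^2}{2(P_z(t)+P_{z^k}(t))}\le\mathbb E_z\sum_t\Big(\sqrt{P_z(t)}-\sqrt{P_{z^k}(t)}\Big)^2\le\mathbb E_zD(P_z\|P_{z^k}).$$
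Apply Lemma 3 again, now to the two product laws that generate $P_z$ and $P_{z^k}$. The term for user $i$ vanishes. The term for $j\ne i$ is $D(Wp_z\|Wp_{z^k})\le\chi^2(Wp_z\|Wp_{z^k})$. ∎

## 3. Theorem 1: lower bounds

### 3.1 Two preliminary steps

First consider $p=(1-t)q+te_d$ with $t\in[0,1]$. Since $q_d\le1/2$, we have $\|p-q\|_1\ge t$. The input laws are within total variation $nt$, so $\rho^{\rm full}\gtrsim1/n$.

If $\kappa>0$ and $W$ is $\alpha$-private, the ratio $W(\cdot|d)/Wq$ has mean 1 under $Wq$ and lies in $[\kappa,1/\kappa]$. Its variance is therefore at most $(1-\kappa)^2/\kappa$. Lemma 3 gives $D(\Pi p^{\otimes n}\|\Pi q^{\otimes n})\le Nt^2/\kappa$. Treating $\kappa\le1/2$ and $\kappa>1/2$ separately, we obtain
$$\rho^{\rm full}\gtrsim\min\{1,\ 1/N+\sqrt{\kappa/N}\}.\tag{4}$$

The next lemma chooses the amplitudes in (3). In it, $x$ ranges over the indices $x\ge2$ with $q_x>0$.

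**Lemma 5.** Let $s>1$ and $t>0$. Suppose $u_x>0$, and that $u_x$ and $q_x/u_x$ are both nonincreasing. There is a nonincreasing sequence $0\le a_x\le q_x$ with
$$\sum_x\frac{a_x^s}{u_x^{s-1}}\le t^s,\qquad 2\sum_xa_x\ge G:=\min_m\Big\{t\Big(\sum_{x=2}^mu_x\Big)^{1-1/s}+\tau_m\Big\}.$$

*Proof.* If $a=q$ satisfies the first inequality, use it and take $m=1$. Otherwise choose $\lambda$ so that $a_x=\min(q_x,\lambda u_x)$ gives equality. For some $m\ge1$, we have $a_x=\lambda u_x$ when $x\le m$ and $a_x=q_x$ when $x>m$.

Put $A=\sum_{x=2}^mu_x$ and $E=\sum_xa_x$. Then $E\ge\tau_m$, $E\ge\lambda A$ and $t^s\le\lambda^{s-1}E$. The last two inequalities give $t^sA^{s-1}\le E^s$. ∎

Let $G_1,G_2,G_3$ be the values of $G$ for the following choices. The last two are needed only if $\kappa>0$.

| | $s$ | $t$ | $u_x$ |
|---|---|---|---|
| $G_1$ | 4 | $N^{-1/2}$ | $(q_x(q_x+\kappa))^{1/3}$ |
| $G_2$ | 2 | $\sqrt{\kappa/N}$ | 1 |
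| $G_3$ | 4 | $\sqrt{\kappa/N}$ | 1 |

For nondecreasing sequences $g,g'$, choosing the smaller of the two minimizers shows that
$$\min_m(g_m+g'_m+\tau_m)\le\min_m(g_m+\tau_m)+\min_m(g'_m+\tau_m).$$
In view of (4), it therefore suffices to prove $\rho^{\rm full}\gtrsim\max(G_1,G_2)$ and $\rho^{\rm priv}\gtrsim G_3$.

### 3.2 Fully interactive protocols

Let $W$ be $\alpha$-private, and put $w(y)=\max\{W(y|2k-1),W(y|2k)\}$. Then $\sum_yw(y)\le2$, and
$$|Wp_z-Wp_{z^k}|\le2b_k(1-\kappa)w,\qquad Wp_{z^k}\ge\max(\kappa,r_k/2)\,w\ge(r_k+\kappa)w/3.$$
Hence $\eta_{ik}\le24Nb_k^2/(r_k+\kappa)$. Lemma 4 now yields
$$D(\Pi\mu\|\Pi q^{\otimes n})\le96N^2\min\Big\{\sum_k\frac{b_k^4}{r_k(r_k+\kappa)},\ \frac1{\kappa^2}\Big(\sum_kb_k^2\Big)^2\Big\}.$$
Take $b_k=a_{2k}/5$, with $a$ from either of the first two rows of the table. The divergence is then at most $96/625<2/9$. Since $a$ is nonincreasing, $\|p_z-q\|_1=2\sum_kb_k\ge\frac15\sum_xa_x$. Thus $\rho^{\rm full}\ge\max(G_1,G_2)/10$.

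### 3.3 Private-coin protocols

Following [ACT1, BB], we perturb in directions that the channels observe poorly. Using a Gaussian conditioned on a cube lets us treat all scales at once, with no logarithmic loss.

Take $a$ from the third row. Let $b_k$ be $ca_{2k}$ rounded down to a power of two, where $c$ is a small constant. If user $i$ uses the channel $W_i$, define
$$g_i(y)_k=\frac{W_i(y|2k)-W_i(y|2k-1)}{W_iq(y)},\qquad\Omega=\sum_i\mathbb E_{W_iq}[g_ig_i^\top],\qquad H=\operatorname{diag}(b)\,\Omega\operatorname{diag}(b).$$
As in Section 3.2, $\Omega_{kk}\le\omega:=2N/\kappa$. For any prior on $z$ in (3), with independent copy $z'$, independence of the users and $1+x\le e^x$ give
$$1+\chi^2\big(\Pi\,\mathbb E_zp_z^{\otimes n}\,\|\,\Pi q^{\otimes n}\big)\le\mathbb E\exp(z^\top Hz').\tag{5}$$

**The subspace.** Let $J_h=\{k:b_k=2^{-h}\}$, and consider only nonempty $J_h$. Let $V_h\subseteq\mathbb R^{J_h}$ be spanned by the eigenvectors of $\Omega_{J_hJ_h}$ with eigenvalue at most $2\omega$. The trace bound gives $d_h:=\dim V_h\ge|J_h|/2$.

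Let $P_h$ be the projection onto $V_h$, and let $P=\sum_hP_h$. Since $\Omega\succeq0$, the matrix $P_h\Omega P_{h'}$ has operator norm at most $2\omega$. Its rank is at most $|J_h|$. Hence
$$\|PHP\|_F^2\le2\sum_h\sum_{h'\ge h}4^{-h-h'}\,4\omega^2|J_h|\le11\omega^2\sum_kb_k^4\le44c^4.$$

**The prior.** Let $\zeta$ be standard Gaussian on $\bigoplus_hV_h$. Let $\xi$ be $\zeta$ conditioned on the cube $Q=\{\|\cdot\|_\infty\le1\}$. The blocks $\xi_{J_h}$ are independent.

Anderson's inequality [A] says that translating a symmetric convex set cannot increase its centered Gaussian measure. Therefore, for every vector $\theta$,
$$\mathbb Ee^{\langle\theta,\xi\rangle}=\mathbb Ee^{\langle\theta,\zeta\rangle}\,\frac{\Pr(\zeta+P\theta\in Q)}{\Pr(\zeta\in Q)}\le\mathbb Ee^{\langle\theta,\zeta\rangle}.$$
Applying this twice, with independent copies $\xi'$ and $\zeta'$, gives
$$\mathbb Ee^{\xi^\top H\xi'}\le\mathbb Ee^{\zeta^\top H\zeta'}=\det\big(I-(PHP)^2\big)^{-1/2}\le(1-44c^4)^{-1/2}.\tag{6}$$

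**The separation.** Šidák's inequality [S] says that a centered Gaussian vector lies in a symmetric box with probability at least the product of the marginal probabilities. Each $\zeta_k$ has variance at most 1, so $\gamma_h:=\Pr(\|\zeta_{J_h}\|_\infty\le1)\ge(2/3)^{|J_h|}$.

The density of $\xi_{J_h}$ on $V_h$ is at most $(2\pi)^{-d_h/2}/\gamma_h$, which bounds its entropy from below. Gaussians maximize entropy at a given second moment, so
$$\mathbb E\|\xi_{J_h}\|_1\ge\mathbb E\|\xi_{J_h}\|_2^2\ge\frac{d_h}e\,\gamma_h^{2/d_h}\ge\frac{|J_h|}{30}.$$
Since $|\xi_k|\le1$, the symmetric event $\mathcal E=\{\sum_kb_k|\xi_k|\ge\sum_kb_k/60\}$ has probability at least $1/60$.

Let $z$ be $\xi$ conditioned on $\mathcal E$. By symmetry, we may replace $\exp$ by $\cosh$ in (5) and (6). Since $\cosh-1\ge0$, we get
$$\chi^2\le3600\big((1-44c^4)^{-1/2}-1\big)<2/9$$
for small $c$. Every $p_z$ in this prior has $\|p_z-q\|_1\gtrsim\sum_xa_x$. Thus $\rho^{\rm priv}\gtrsim G_3$. ∎

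## 4. Theorem 1: upper bounds

**Lemma 6.** Let $p,q,w$ be nonnegative vectors. Let $\hat p,\hat p'$ be independent unbiased estimators of $p$, with covariance matrices at most $C_0\operatorname{diag}(p_x+\kappa)/N$. Suppose $\theta>0$ satisfies
$$\theta\ge\frac1N\Big(\sum_xw_x^2(q_x+\kappa)^2\Big)^{1/2},\qquad\theta\ge\frac{\max_xw_x}{N^2}.$$
Then thresholding $Z=\sum_xw_x(\hat p_x-q_x)(\hat p'_x-q_x)$ distinguishes $p=q$ from $\sum_xw_x(p_x-q_x)^2\ge C\theta$ with errors at most $1/200$. Here $C$ depends only on $C_0$.

*Proof.* Put $\Delta=p-q$ and $E=\mathbb EZ=\sum_xw_x\Delta_x^2$. Using $p_x\le q_x+|\Delta_x|$,
$$\operatorname{Var}Z\lesssim_{C_0}\frac1N\sum_xw_x^2\Delta_x^2(p_x+\kappa)+\frac1{N^2}\sum_xw_x^2(p_x+\kappa)^2\lesssim\theta E+\theta^{1/2}E^{3/2}+\theta^2.$$
Apply Chebyshev's inequality with threshold $C\theta/2$. ∎

Unary encoding [WBLJ] supplies such estimators for the cell probabilities of any partition of $[d]$. A user publishes one independent bit per cell. The bit has mean $1/2$ for her own cell and $\kappa/(1+\kappa)$ for the others. This channel is $\alpha$-private. By the law of total covariance, its debiased output has covariance at most $16\operatorname{diag}(p_x+\kappa)/(1-\kappa)^2$, where $x$ now indexes cells.

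We use a bounded number of disjoint, equal groups of users. We may assume $N$ exceeds a large constant, since otherwise $\mathcal R(F)\asymp1$ and every radius is at most 2.

Fix $m$. For $2\le x\le m$, set
$$u_x^3=\begin{cases}(q_x+\kappa)^2&\text{with private coins,}\\(q_x+\kappa/m)(q_x+\kappa)&\text{with public coins,}\end{cases}\qquad A=\sum_{x=2}^mu_x.$$
In each case $A^{3/4}\lesssim F_m$. So it suffices to test at distance $O(\delta)$, where
$$\delta=A^{3/4}/\sqrt N+\tau_m+\sqrt{\kappa/N}+1/N.$$

**The tail.** Let $I=\{2\le x\le m:u_x\ge1/(N\sqrt A)\}$, with $I=\emptyset$ if $A=0$. Let $I'=\{2,\dots,d\}\setminus I$. Since $q_x\le u_x^{3/2}$, we have $q(I')\le\tau_m+A^{3/4}/\sqrt N\le\delta$.

One group estimates $p(I')$ with variance $O(\delta\,p(I')+\delta^2)$. By Chebyshev's inequality, it detects $p(I')\ge C'\delta$ with errors at most $1/200$, for a large constant $C'$.

We also have $\|\Delta\|_1\le2\sum_{x\ge2}|\Delta_x|$. It thus remains to detect $\sum_{x\in I}|\Delta_x|\ge C'\delta$. By Cauchy–Schwarz, this condition implies
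$$\sum_{x\in I}\Delta_x^2/u_x\ge C'^2\sqrt A/N.\tag{7}$$

**Private coins.** Apply Lemma 6 on $I$ with $w_x=1/u_x$ and $\theta=\sqrt A/N$.

**Public coins.** Cut $I$ into consecutive blocks, closing a block as soon as its $q$-mass reaches $\kappa$. Give block $B$ the weight $w_B=\max_{x\in B}1/u_x\le N\sqrt A$. We claim that
$$\sum_Bw_B^2(q(B)+\kappa)^2\lesssim A.\tag{8}$$
A singleton $\{x\}$ with $q_x\ge\kappa$ contributes at most $2u_x$. Every other block has mass below $2\kappa$, and so contributes at most $9\kappa^2w_B^2$. There are two cases for these other blocks.

* If $B$ is followed by a block $B'$ of mass at least $\kappa$, then $\kappa^2w_B^2\le\sum_{x\in B'}\kappa q_x/u_x^2\le\sum_{x\in B'}u_x$.
* At most two blocks remain. For them, $u_x^3\ge\kappa^2/m$ gives $\kappa^2w_B^2\le m(\kappa^2/m)^{1/3}\le2A$.

This proves (8).

Split each block into two cells using independent public signs $\sigma_x$, and give both cells weight $w_B$. By (8), Lemma 6 applies to these cells with $\theta=O(\sqrt A/N)$. Their weighted squared distance from the null is at least $V/2$, where
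$$V=\sum_Bw_B\Big(\sum_{x\in B}\sigma_x\Delta_x\Big)^2.$$
Now $\mathbb EV$ is at least the left side of (7), and $\mathbb EV^2\le3(\mathbb EV)^2$. By the Paley–Zygmund inequality, $V\ge\mathbb EV/2$ with probability at least $1/12$.

Repeat this test 30 times with fresh signs and users. Reject if any repetition or the tail test rejects. For large $C'$, both errors are below $1/3$. This completes the proof of Theorem 1. ∎

## 5. Theorem 2: the protocol

The upper bound in (b) is (2). For (a), we let two users with equal samples publish different parts of their common sample. They then identify each other through a short elimination process.

Assume $n$ is even, and split the users into a left half and a right half. Let $s$ be the least power of 4 with $\sqrt s\ge C_1d/(n\varepsilon^2)$, for a large constant $C_1$. The hypothesis on $n$ ensures $s\le d$. Publicly choose a uniformly random set $S\subseteq[d]$ of size $s$. Call a user *active* if her sample lies in $S$.

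### 5.1 Counting collisions suffices

Under the alternative, the numbers $v_x=(1-dp_x)_+\in[0,1]$ have average at least $\varepsilon/2$. The variance of $\sum_{x\in S}v_x$ is at most its mean. So this sum is at least $s\varepsilon/4$ with probability at least $1-8/(s\varepsilon)\ge0.99$. In that case
$$\sum_{x\in S}(p_x-1/d)^2\ge s\varepsilon^2/(16d^2).$$

Apply Lemma 6 on $S$ to the empirical frequencies of the two halves, with $w=1$, $\kappa=0$, $N=n$ and $\theta=\sqrt s/(dn)$. For large $C_1$, the resulting test has errors at most $0.02$. Its statistic depends only on the number of active users on each side and the number of *collisions*, meaning active left–right pairs with equal samples.

### 5.2 Finding the collisions

Put $r=\lceil\sqrt{\log(400s)}\,\rceil=O\big(\sqrt{\log(d/(n\varepsilon))}\big)$. Each user first writes one bit saying whether she is active. If $d/n<2^{r+3}$, the active users simply write their samples, using $\log s\le\log(d/(n\varepsilon^4))+O(r)$ bits.

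Otherwise, let $M$ be the largest power of two with $\beta:=nM/d\le2^{-r-3}$. Then $1\le M\le\sqrt s$. Identify $S$ with the triples $(g,y,z)\in[s/M^2]\times[M]\times[M]$, and call $g$ the *bucket*.

1. Each active left user writes $(g,y)$, and each active right user writes $(g,z)$. For active users $i,j$ on opposite sides, draw an arc $j\to i$ if $X_j$ agrees with the two coordinates that $i$ wrote. Each user knows her own outgoing arcs.
2. All active users start alive. In each of $r$ passes, every living user writes one bit, saying whether she has an arc to a user who was alive at the start of the pass. If she has none, she dies.
3. If some bucket has more than $r^2$ survivors, abort and reject. Otherwise, each survivor names a survivor to whom she has an arc, by his rank among the survivors in her bucket. She writes 0 if there is none.

Colliding users have arcs to each other. They therefore survive, and each names someone in step 3. Naming any out-neighbour reveals the speaker's missing coordinate, because the out-neighbour has already written it. Thus, unless the protocol aborts, the transcript determines all collisions exactly.

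The number of bits written by a user is at most
$$1+\log(s/M)+r+\lceil\log(r^2+1)\rceil=\log\frac d{n\varepsilon^4}+O(r).$$

### 5.3 The probability of aborting

Aborting is an error only under the null, so let $p$ be uniform.

First ignore the directions of the arcs. Given an active user's sample, any other specified user is adjacent to her with probability at most $2M/d$. Counting spanning trees, the probability that some component has more than $r$ vertices is at most
$$\binom n{r+1}(r+1)^{r-1}\,\frac sd\Big(\frac{2M}d\Big)^r\le es(2e\beta)^r\le es\,2^{-r^2}.$$

A specified directed cycle on $2k$ users requires $k$ disjoint equalities of $y$-coordinates and $k$ disjoint equalities of $z$-coordinates. It therefore occurs in a specified bucket with probability $(M^2/d)^{2k}M^{-2k}$. So the expected number of directed cycles in a bucket is at most $\sum_{k\ge1}\beta^{2k}\le\beta$. Cycles on disjoint sets of users occur independently. Hence the probability that some bucket contains $r$ vertex-disjoint directed cycles is at most $s\beta^r\le s2^{-r^2}$.

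With probability at least $0.99$, neither event occurs. A survivor starts a directed walk with $r$ arcs. Her component has at most $r$ vertices, so it contains a directed cycle. Each bucket has fewer than $r$ such components, and hence at most $r^2$ survivors. The protocol then does not abort. This proves the upper bound in (a). ∎

## 6. Theorem 2: the lower bound

Put $K=2^\ell$. In (3), take $q$ uniform and $b_k=b=\varepsilon/(2\lfloor d/2\rfloor)$. Then $\|p_z-q\|_1=\varepsilon$, and all entries of $p_z$ lie in $[1/(2d),3/(2d)]$.

Fix a sign vector $z$. Under $\mathbb P$, let $T\sim\Pi p_z^{\otimes n}$, and let $k$ be an independent uniform pair index. Let $T_t$ be the first $t$ bits of $T$, and use the filtration generated by $(k,T_t)$. Define
$$S_i(t)=\frac{f_i(T_t,U_k)}{f_i(T_t,p_z)}\in[0,d],$$
and write $S_i$ for its final value.

For any set $I$ of users, $\prod_{i\in I}S_i(t)$ is a mean-one martingale. Indeed, it is the likelihood ratio of the law $\mathbb P_I$ under which the users in $I$ draw independently from $U_k$ instead. In particular, products that omit $j$ are also mean-one martingales under $\mathbb P_j$.

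For the channel $W_{ijkz}$ of Section 2, we have
$$Wp_z=S_i\cdot\Pi p_z^{\otimes n},\qquad|Wp_z-Wp_{z^k}|\le4bS_j\cdot Wp_z,\qquad Wp_{z^k}\ge Wp_z/3.$$
Hence $\chi^2(Wp_z\|Wp_{z^k})\le48b^2\,\mathbb E[S_iS_j^2\mid k]$. Lemma 4 with $\kappa=0$ gives
$$D(\Pi\mu\|\Pi q^{\otimes n})\lesssim\frac{\varepsilon^4}{d^2}\max_z\Gamma,\qquad\Gamma:=\sum_{i\ne j}\mathbb E_{ij}S_j.\tag{9}$$
Both lower bounds in Theorem 2 follow from (9) and the next proposition.

**Proposition 7.** If $n\ge d$, then $\Gamma\lesssim n^2K$. If $2\le n\le d$, then $\Gamma\lesssim ndK\,2^{-\sqrt{\log(d/n)}/5}$.

### 6.1 Two tools

Let $c_j(t)$ be $\ell$ minus the number of bits that user $j$ has written by time $t$. Put
$$Y_j(t)=\frac{2^{c_j(t)}}{f_j(T_t,p_z)}\ \ge\ 2^{c_j(t)}S_j(t).$$
When $j$ writes a bit, there are at most two outcomes and $c_j$ drops by one. So $Y_j$ is a nonnegative $\mathbb P$-supermartingale starting at $K$. The average of $U_k$ over $k$ is at most $3p_z$, so the law of $T$ under $\mathbb P_j$ is at most three times its law under $\mathbb P$. Therefore
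$$\mathbb E_jS_j\le3K,\qquad\mathbb P_j\Big(\max_tY_j(t)>y\Big)\le3K/y.\tag{10}$$

Define
$$\Psi_j=\sum_{i:\,i\ne j}\mathbb E_{ij}\min(S_i/n,1),\qquad\Psi=\sum_j\Psi_j.$$

**Lemma 8.** Let $\sigma$ be a stopping time, and let $A\in[0,1]$ be determined by time $\sigma$. For $\lambda\ge n$ and $u\ge1$,
$$\sum_{i:\,i\ne j}\mathbb E_{ij}\big[A\,\mathbf 1\{S_i(\sigma)\le\lambda\}\big]\le4u\lambda\,\mathbb E_jA+2\Psi_j/u.$$

*Proof.* All sums are over $i\ne j$. The left side equals $\mathbb E_j[AV]$, where $V=\sum_iS_i(\sigma)\mathbf 1\{S_i(\sigma)\le\lambda\}$.

Put $y_i=(S_i(\sigma)-1)/\lambda\ge-1/2$ and $Z=\sum_i\ln(1+y_i)$. The martingale identities give $\mathbb E_jy_i=0$ and $\mathbb E_je^Z=1$. The function $\phi(y)=y-\ln(1+y)$ is convex, so
$$\mathbb E_j(e^Z-1-Z)=\sum_i\mathbb E_j\phi(y_i)\le\sum_i\mathbb E_j\phi\Big(\frac{S_i-1}\lambda\Big)\le\frac{2\Psi_j}\lambda.\tag{11}$$
For the last step, use $\phi(y)\le\min(y^2,|y|)$ for $y\ge-1/2$. The event $S_i\ge1$ contributes at most $\lambda^{-1}\mathbb E_j[S_i\min(S_i/n,1)]$. The event $S_i<1$ contributes at most $\lambda^{-2}\mathbb E_j(1-S_i)_+=\lambda^{-2}\mathbb E_j(S_i-1)_+$, which obeys the same bound.

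Next, $1+y_i\ge(1-1/\lambda)(1+S_i(\sigma)/\lambda)$ and $(1-1/\lambda)^{n-1}\ge1/e$. Thus $Z\ge-1+V/(2\lambda)$. It follows that
$$AV\le2\lambda A(1+Z_+)\le2\lambda(1+u)A+\lambda Z_+^2/(2u).$$
Take expectations, and use $Z_+^2\le2(e^Z-1-Z)$ together with (11). ∎

### 6.2 Bounding $\Psi$

Let $J=\max\{1,\lceil\log(d/n)\rceil\}$ and $\lambda_m=n2^m$, so that $\lambda_J\ge d$. Exchange the names $i,j$ in the definition of $\Psi$, and split according to $\max(S_i,S_j)$. This gives
$$\Psi\le\sum_{i\ne j}\mathbb E_{ij}\big[\min(S_j/n,1)\mathbf 1\{S_i\le n\}\big]+2\sum_{m=1}^J\sum_{i\ne j}\mathbb P_{ij}\big(S_j>\lambda_m/2,\ S_i\le\lambda_m\big).$$
Apply Lemma 8 at the final time to each term. In each case, (10) gives $\lambda\mathbb E_jA\le6K$. Hence $\Psi\le3J(24unK+2\Psi/u)$. Choosing $u=12J$ yields
$$\Psi\lesssim J^2nK.\tag{12}$$
If $n\ge d$, then $J=1$ and $S_j\le n$, so $\Gamma=n\Psi\lesssim n^2K$. This proves the first part of Proposition 7.

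### 6.3 The square-root term

Now let $n\le d$ and $L=\log(d/n)$. If $L<4$, the bound $\Gamma\le d\Psi$ suffices. Otherwise put $h=\lfloor\sqrt L/2\rfloor$ and $\Lambda=n2^{2h^2}\le\sqrt{nd}$. Then
$$\Gamma\le\Lambda\Psi+d\sum_{i\ne j}\mathbb P_{ij}(S_j>\Lambda).\tag{13}$$
Define
$$M_i(t)=\max\Big\{n,\ \max_{t'\le t}S_i(t')\Big\},\qquad B_{ij}=\{Y_j(t)>2^hM_i(t)\text{ for some }t\}.$$

We claim that $S_j>\Lambda$ implies $B_{ij}\cup B_{ji}$. Suppose neither event occurs, and follow $M=\max(M_i,M_j)$, which starts at $n$. It can increase at time $t$ only if one of the two users speaks, say $j$. Then $M(t)=S_j(t)>M_i(t)$, and
$$2^{c_j(t)}S_j(t)\le Y_j(t)\le2^hM_i(t)\le2^hM(t-1).$$
This shows both that $c_j(t)<h$ and that $M(t)\le2^hM(t-1)$. Each user writes at most $h$ bits that leave her with fewer than $h$ bits remaining. So $M$ increases at most $2h$ times, each time by a factor of at most $2^h$. Hence $M\le\Lambda$, which proves the claim.

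For $1\le m\le J$, let $A_{jm}$ be the event that $Y_j$ ever exceeds $2^h\lambda_m/2$. Let $\sigma_{jm}$ be the first time it does, or the final time if it never does. By (10), $\lambda_m\mathbb P_j(A_{jm})\le6K2^{-h}$.

Suppose $B_{ij}$ is witnessed at time $t$, and choose $m$ with $\lambda_m/2\le M_i(t)\le\lambda_m$. Then $A_{jm}$ occurs, $\sigma_{jm}\le t$, and $S_i(\sigma_{jm})\le\lambda_m$. Lemma 8 with $u=2^{h/2}$, followed by (12), gives
$$\sum_{i\ne j}\mathbb P_{ij}(B_{ij})\le J\big(24unK2^{-h}+2\Psi/u\big)\lesssim J^3nK\,2^{-h/2}.$$
Substituting into (13),
$$\Gamma\lesssim ndK\,(L+1)^3\big(2^{-L/2}+2^{-\sqrt L/4}\big)\lesssim ndK\,2^{-\sqrt L/5}.$$
This proves Proposition 7 and completes the proof of Theorem 2. ∎
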